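\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Y}{\mathrm{Y}(1)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\trdeg}{tr.deg.}

\title[Generic modular Zilber--Pink without Ax--Schanuel]{Modular Zilber--Pink for Geometrically Generic Varieties without Ax--Schanuel}
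\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aslanyan, Eterovi\'c and Fowler on unlikely intersections for geometrically generic subvarieties of $\Y^n$. Its only deep input is Andr\'e--Oort for hypersurfaces, which is itself a case of the theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The $j$-invariant identifies the modular curve $\Y=\mathrm{SL}_2(\ZZ)\backslash\HH$ with the affine line, and a point of $\Y^n$ describes $n$ elliptic curves. Prescribing isogenies between some of these curves, or complex multiplication on some of them, cuts out the \emph{special} subvarieties of $\Y^n$ (see \S\ref{subsec:specials}). We write $\mathscr{S}_n^k$ for the collection of those of dimension $\leq k$.

Subvarieties are always closed and irreducible. For $V\subseteq\Y^n$ and $I\subseteq\{1,\ldots,n\}$, let $V_I$ be the Zariski closure of the projection of $V$ to the coordinates in $I$. Our purpose is to give a simpler proof of the following theorem of Aslanyan, Eterovi\'c and Fowler.\footnote{Projections are understood as Zariski closures, as in the footnote to the proof of \cite[Theorem 3.2]{AEF} and in the restatement \cite[Corollary 3.2]{ADEF}.}

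\begin{thm}[{\cite[Theorem 1.1]{AEF}}]
\label{thm:main}
Let $V\subseteq\Y^n$ be a complex subvariety of dimension $d$ lying in no proper special subvariety. Assume that none of the varieties $V_I$ with $|I|=d+2$ is defined over $\Qbar$. Then
\[\bigcup_{S\in\mathscr{S}_n^{n-d-1}}V\cap S\]
is not Zariski dense in $V$.
\end{thm}

The modular Zilber--Pink conjecture, in Pink's form, predicts the same conclusion with no assumption on the $V_I$. For $d=n-1$ that assumption is vacuous, and Theorem~\ref{thm:main} is Pila's Andr\'e--Oort theorem for hypersurfaces. Every proof must therefore use or reprove this case. We show that the rest of the theorem needs only classical tools.

\subsection{Related results}

Pila \cite{Pil17} treated generic curves by point counting, and Pila and Scanlon \cite{PS} treated transcendental points by differential algebra. The proof in \cite{AEF} develops the second method. It applies the Ax--Schanuel theorem for $j$ \cite{PT} to Morley sequences in a differentially closed field, distinguishes several cases, and finishes with the modular Mordell--Lang theorem.

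The closest work, and the simplest earlier proof known to us, is that of Aslanyan, Dill, Eterovi\'c and Fowler \cite{ADEF}. For any Shimura variety, they reduce Zilber--Pink for $V$ to Zilber--Pink for those projections of $V$ that are defined over $\Qbar$. They then deduce Theorem~\ref{thm:main} from Andr\'e--Oort, with no need for Mordell--Lang. Our Theorem~\ref{thm:descent} is their reduction in the case of $\Y^n$, and our final step is essentially theirs. The device of working over a subfield of relative transcendence degree one also appears there, and earlier in \cite{BD,KT}.

What is new here is the proof of the reduction. In \cite{ADEF} it rests on the fact that optimal subvarieties are weakly optimal, and on the finiteness theorem for families of weakly optimal subvarieties \cite[Proposition 6.3]{DR}. That theorem is in turn deduced, using o-minimality, from Ax--Schanuel \cite{MPT}. We replace this whole chain by a classical monodromy lemma and a short computation with differential forms, both given in full. Unlike the argument of \cite{ADEF}, ours is written only for powers of the modular curve.

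For recent progress on varieties defined over $\Qbar$, see Papas \cite{Pap}. The bibliography of \cite{ADEF} also lists an OpenAI preprint entitled \emph{Effective Zilber--Pink for mixed Shimura varieties}, which we have not seen. Neither is used here.

\subsection{Aspects of the proof}

If $V$ is not defined over $\Qbar$, we regard its points as tuples of algebraic functions of one variable. Isogenous non-constant functions have the same Schwarzian invariant $\chi$. This invariant was studied by Buium \cite{Bui} and applied to unlikely intersections in \cite{FS,PS}. An ultrapower turns a dense set of unlikely points into one generic point $\bx$ of $V$ satisfying many equations $\chi(x_i)=\chi(x_k)$. Compactness is used in a similar way in the proofs of weak Zilber--Pink in \cite{Zil,Asl}.

The main observation is that each such equation makes the form
\[\frac{\dd x_i}{x_i'}-\frac{\dd x_k}{x_k'}\]
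a solution of an irreducible \emph{linear} differential equation. Schur's lemma reduces linear relations among these forms to relations with constant coefficients, and one exterior differentiation rules those out. This gives more independent forms than the dimension of $V$ allows. Passing to constant coefficients by means of the Lie derivative is an idea of Ax \cite{Ax}. The exterior differentiation plays the part that the Maurer--Cartan equation plays in the approach to Ax--Schanuel of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

\subsection{Structure of the paper}

Section~\ref{sec:background} fixes terminology and contains the monodromy lemma. The computation with forms is in \S\ref{subsec:inequality}, and Theorem~\ref{thm:main} is deduced in \S\ref{subsec:proof}.

\section{Background}
\label{sec:background}

Nothing in this section is new. The one statement that needs an argument is Lemma~\ref{lem:monodromy}.

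\subsection{Special varieties and the unlikely locus}
\label{subsec:specials}

Let $\Phi_N\in\ZZ[X,Y]$, for $N\geq1$, be the modular polynomials \cite[Chapter 5]{Lan}. Each is irreducible over $\CC$, and in either variable it has degree at least $N$ and leading coefficient $\pm1$. The roots of $\Phi_N(j(\tau),Y)$ are the $j(g\tau)$, where $g$ runs over a finite set of integer matrices of determinant $N$.

In an algebraically closed field of characteristic zero, write $a\sim b$ if $\Phi_N(a,b)=0$ for some $N$. This is the equivalence relation of isogeny. Call $a$ \emph{special} if $\Phi_N(a,a)=0$ for some $N\geq2$. The special elements are the singular moduli; in particular, they are algebraic.

\begin{defn}
The \emph{special subvarieties} of $\mathbb{A}^n$ are the irreducible components of the solution sets of systems of equations $\Phi_N(X_i,X_k)=0$ and $X_i=s$ with $s$ special. A variety $V\subseteq\mathbb{A}^n$ is \emph{Hodge-generic} if it lies in no proper special subvariety. Its \emph{unlikely locus} $\Upsilon(V)$ consists of those of its points that lie on a special subvariety of codimension greater than $\dim V$.
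\end{defn}

These notions are preserved by isomorphisms of the ground field. The smallest special subvariety through $\ba=(a_1,\ldots,a_n)$ has one free parameter for each isogeny class of non-special coordinates. Its codimension is therefore
\[c(\ba)=n-\#\big(\{a_i : a_i\text{ is not special}\}/{\sim}\big),\]
and $\Upsilon(V)=\{\ba\in V: c(\ba)>\dim V\}$. We write $\ba_I=(a_i)_{i\in I}$. We allow $I=\emptyset$, in which case $V_I=\mathbb{A}^0$ and $\Upsilon(V_I)=\emptyset$. If $V$ is Hodge-generic, so is every $V_I$.

\begin{thm}[Andr\'e--Oort, {\cite[Theorem 1.1]{Pil11}}]
\label{thm:ao}
Let $W$ be a subvariety of $\mathbb{A}^n_{\CC}$. If the points of $W$ with all coordinates special are Zariski dense in $W$, then $W$ is special.
\end{thm}

\subsection{The Schwarzian invariant and monodromy}
\label{subsec:schwarzian}

Let $x$ be a non-constant element of a differential field of characteristic zero, with derivation $\partial\colon a\mapsto a'$. Put
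\[\Sch(x)=\Big(\frac{x''}{x'}\Big)'-\frac12\Big(\frac{x''}{x'}\Big)^2,\qquad R(x)=\frac{x^2-1968x+2654208}{2x^2(x-1728)^2},\]
and define an element $\chi(x)$ and a linear differential operator $L_x$ by
\[\chi(x)=\Sch(x)+R(x)(x')^2,\qquad L_x=\partial^3+2\chi(x)\,\partial+\chi(x)'.\]
The differential equation of $j$ reads $\chi(j)=0$ \cite[p.~20]{Mas}. By the chain rule for the Schwarzian derivative, every non-constant holomorphic function $z$ with values in $\HH$ satisfies
\begin{equation}
\label{eq:chain}
\chi(j(z))=\Sch(z).
\end{equation}

From now on $F$ is an algebraic closure of $\CC(t)$, with the derivation $\dd/\dd t$. Its field of constants is $\CC$. The next lemma expresses two classical facts: a non-isotrivial family of elliptic curves has large monodromy, and this monodromy determines the family up to isogeny (compare \cite[\S4.4]{Del}).

\begin{lem}
\label{lem:monodromy}
Let $x,y\in F\setminus\CC$.
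\begin{enumerate}[(a)]
\item $L_x$ is not a product of two operators in $F[\partial]$ of order at most $2$.
\item If $L_yA=BL_x$ for non-zero $A,B\in F[\partial]$ of order at most $2$, then $\chi(x)=\chi(y)$ and $A\in\CC$.
\item $\chi(x)=\chi(y)$ if and only if $x\sim y$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth affine curve $X$ on which $t,x,y$ and the coefficients of the operators in question are regular. After deleting finitely many points, $x$ and $y$ omit the values $0$ and $1728$, and $\dd t$, $x'$, $y'$ and the leading coefficients have no zeros. On the universal cover of $X$, write $x=j(z)$ and $y=j(w)$. The group $\pi_1(X)$ acts on $z$ and $w$ through homomorphisms $\rho,\sigma\colon\pi_1(X)\to\mathrm{PSL}_2(\ZZ)$. Away from finitely many points, $x$ and $y$ are finite coverings. So the images of $\rho$ and $\sigma$ have finite index, and are Zariski dense in $\mathrm{PGL}_2(\CC)$.

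If $x\sim y$, then $y=j(gz)$ for some $g\in\mathrm{GL}_2(\QQ)^+$, and \eqref{eq:chain} gives $\chi(y)=\Sch(gz)=\Sch(z)=\chi(x)$.

By \eqref{eq:chain}, the equation $f''+\frac12\chi(x)f=0$ has the solutions $(z')^{-1/2}$ and $z(z')^{-1/2}$. The operator $L_x$ kills any product of two such solutions, so its own solution space is
\[\mathcal{S}_x=\langle 1/z',\ z/z',\ z^2/z'\rangle_{\CC}.\]
Here $\pi_1(X)$ acts through $\rho$ and the faithful irreducible three-dimensional representation of $\mathrm{PGL}_2(\CC)$. Hence $\mathcal{S}_x$ is irreducible. This proves (a), since the solutions of a right factor would form an invariant subspace.

Now let $L_yA=BL_x$ as in (b). We claim that $x\sim y$. The operator $A$ induces an equivariant map $\mathcal{S}_x\to\mathcal{S}_y$. This map is non-zero because $A$ has order at most $2$, so it is an isomorphism. By Zariski density, conjugation by it induces an automorphism of the algebraic group $\mathrm{PGL}_2(\CC)$, and all of these are inner. Thus $\sigma=g\rho g^{-1}$ for some $g\in\mathrm{PGL}_2(\CC)$.

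Both monodromy groups have $\mathbb{P}^1(\QQ)$ as their set of parabolic fixed points, so $g\in\mathrm{PGL}_2(\QQ)$. A positive loop around a puncture of $X$ acts on $z$ by an $\mathrm{SL}_2(\ZZ)$-conjugate of $\tau\mapsto\tau+p$ if $x$ has a pole of order $p>0$ there, and with finite order otherwise. The same holds for $w$ and $y$. Looking at a pole of $x$, we see that $g$, up to factors in $\mathrm{SL}_2(\ZZ)$, conjugates one positive translation to another. Hence $\det g>0$.

The maps $gz$ and $w$ to $\HH$ now have the same monodromy $\sigma$. Passing to a finite cover of $X$, assume that $\sigma$ takes values in $\Gamma(2)$. Let $\lambda\colon\HH\to\CC\setminus\{0,1\}$ be the Legendre function. Then $u=\lambda(gz)$ and $v=\lambda(w)$ are algebraic and single-valued, so they are rational functions on $X$. Each element of $\Gamma(2)$ changes the holomorphic function $\log\lambda$ by an additive constant, so $u/v$ has a single-valued logarithm on $X$. It therefore has no zeros or poles on the compactification of $X$, and is constant. In the same way $(1-u)/(1-v)$ is constant. As $v$ is not constant, this forces $u=v$. So $y=j(gz)$, which proves the claim.

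It follows that $\chi(x)=\chi(y)$ and $\mathcal{S}_x=\mathcal{S}_y$. By Schur's lemma, $A-\alpha$ kills $\mathcal{S}_x$ for some $\alpha\in\CC$. Since its order is at most $2$, we get $A=\alpha$. This proves (b). The claim with $A=B=1$ gives the remaining half of (c).
\end{proof}

\subsection{Ultrapowers and differentials}
\label{subsec:ultrapowers}

Given an ultrafilter on a set $\Sigma$, let $K$ be the field of functions $\Sigma\to F$ modulo equality almost everywhere. Under pointwise differentiation it is a differential extension of $F$. Its field of constants $C$ consists of the classes of $\CC$-valued functions.

Parts (a) and (b) of Lemma~\ref{lem:monodromy} involve only operators of bounded order, so they are first-order statements. By \L o\'s's theorem they hold with $K$ and $C$ in place of $F$ and $\CC$. For $x\in K\setminus C$, consider the left $K[\partial]$-module
\[M_x=K[\partial]/K[\partial]L_x,\]
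which has $K$-basis $1,\partial,\partial^2$. Left ideals of $K[\partial]$ are principal, and a homomorphism $M_y\to M_x$ sends $1$ to the class of an operator $A$ of order at most $2$ with $L_yA\in K[\partial]L_x$. So (a) and (b) say that
\begin{equation}
\label{eq:simple}
M_x\text{ is simple},\qquad \operatorname{End}(M_x)=C,\qquad M_x\not\cong M_y\ \text{ if }\chi(x)\neq\chi(y).
\end{equation}

Let $\Omega=\Omega_{K/C}$ be the $K$-vector space of K\"ahler differentials. For $x_1,\ldots,x_m\in K$, the span of the $\dd x_i$ has dimension $\trdeg_CC(x_1,\ldots,x_m)$. We use three standard operations on $\Omega$: the exterior derivative $\dd\colon\Omega\to\bigwedge^2\Omega$, which is $C$-linear; the $K$-linear contraction $\iota(a\,\dd b)=ab'$; and the Lie derivative
\[(a\,\dd b)'=a'\,\dd b+a\,\dd(b'),\]
which makes $\Omega$ a $K[\partial]$-module.

\section{Main Results}
\label{sec:main}

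\subsection{A transcendence inequality}
\label{subsec:inequality}

Let $K$, $C$ and $\Omega$ be as in \S\ref{subsec:ultrapowers}. For $x\in K\setminus C$, the form $\theta=\dd x/x'$ satisfies
\begin{equation}
\label{eq:theta}
\iota(\theta)=1,\qquad \dd\theta=\theta\wedge\theta',\qquad L_x\theta=\dd\chi(x).
\end{equation}
The first identity is clear, and both sides of the second equal $\dd x\wedge\dd(x')/(x')^2$. The third is the familiar formula for the variation of a Schwarzian. To check it, put $u=x''/x'$ and $T=R(x)(x')^2$. Applying the Lie derivative to $\dd x=x'\theta$ gives $\dd(x')/x'=\theta'+u\theta$, and applying it again gives $\dd u=(\theta'+u\theta)'$. Hence
\[\dd\Sch(x)=(\dd u)'-u\,\dd u=\theta'''+2\Sch(x)\theta'+\Sch(x)'\theta,\qquad \dd T=2T\theta'+T'\theta,\]
and we add these two equations.

\begin{prop}
\label{prop:inequality}
Let $x_1,\ldots,x_m\in K\setminus C$, with $m\geq1$, and let $r$ be the number of distinct values $\chi(x_i)$. Suppose that $x_i$ and $x_k$ are algebraically independent over $C$ whenever $i\neq k$ and $\chi(x_i)=\chi(x_k)$. Then
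\[\trdeg_CC(x_1,\ldots,x_m)>m-r.\]
\end{prop}

\begin{proof}
Put $\theta_i=\dd x_i/x_i'$, and reorder so that $\chi(x_1),\ldots,\chi(x_r)$ are distinct. For $b\leq r$, let $H_b$ be the $C$-vector space of forms in $\Omega$ killed by $L_{x_b}$. The evaluation map
\[\bigoplus_{b=1}^r M_{x_b}\otimes_CH_b\longrightarrow\Omega,\qquad A\otimes\eta\longmapsto A\eta,\]
is injective. Indeed, by \eqref{eq:simple} its source is semisimple, and its simple submodules are the $M_{x_b}\otimes\eta$ with $0\neq\eta\in H_b$. None of these lies in the kernel. Consequently:
\begin{itemize}
\item[$(*)$] If a $C$-linearly independent family is chosen in each $H_b$, then all the chosen forms $\eta$, together with their derivatives $\eta'$, are $K$-linearly independent.
\end{itemize}

Fix $b\leq r$, and consider the forms $\eta_i=\theta_i-\theta_b$, where $i>r$ and $\chi(x_i)=\chi(x_b)$. They lie in $H_b$ by \eqref{eq:theta}. By hypothesis they are non-zero and pairwise distinct. We claim that they are $C$-linearly independent. By \eqref{eq:theta}, each of them satisfies
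\[\eta\wedge\eta'=\dd\eta-\theta_b\wedge\eta'-\eta\wedge\theta_b',\]
and the right-hand side is $C$-linear in $\eta$. Choose a maximal $C$-linearly independent subfamily $(\eta_i)_{i\in E}$, and write any member $\eta$ of the family as $\sum_{i\in E}c_i\eta_i$ with $c_i\in C$. Then
\[\sum_{i,k\in E}c_ic_k\,\eta_i\wedge\eta_k'=\eta\wedge\eta'=\sum_{i\in E}c_i\,\eta_i\wedge\eta_i'.\]
By $(*)$, the $2$-forms $\eta_i\wedge\eta_k'$ with $i,k\in E$ are linearly independent. So $c_i^2=c_i$, and $c_ic_k=0$ for $i\neq k$. As $\eta\neq0$, it is one of the $\eta_i$ with $i\in E$. This proves the claim.

Now let $b$ vary. By $(*)$, the $m-r$ forms $\eta_{r+1},\ldots,\eta_m$ are $K$-linearly independent. They are killed by $\iota$, while $\theta_1$ is not. So the $\dd x_i$ span a space of dimension at least $m-r+1$.
\end{proof}

\subsection{Proof of the main theorem}
\label{subsec:proof}

We first show that a counterexample to Zilber--Pink which is minimal under projection is defined over $\Qbar$. This is the modular case of \cite[Theorem 1.2]{ADEF}.

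\begin{thm}
\label{thm:descent}
Let $V\subseteq\mathbb{A}^n_{\CC}$ be Hodge-generic, with $\Upsilon(V)$ Zariski dense in $V$. Suppose that $\Upsilon(V_I)$ is not Zariski dense in $V_I$ for any $I\subsetneq\{1,\ldots,n\}$. Then $V$ is defined over $\Qbar$.
\end{thm}

\begin{proof}
Suppose that the smallest field of definition of $V$ contains a transcendental number. Both $\CC$ and $F$ are algebraically closed of transcendence degree $2^{\aleph_0}$ over $\QQ$, so some field isomorphism $\CC\to F$ sends this number to $t$. Transporting $V$ along it, we may assume that $V\subseteq F^n$ and that $V$ is not defined over the subfield $\CC$ of $F$.

Let $\Sigma$ be the set of $\ba\in\Upsilon(V)$ such that $\ba_I\notin\Upsilon(V_I)$ for all proper subsets $I$. By hypothesis $\Sigma$ is dense in $V$. Since $V$ is irreducible, we may shrink $\Sigma$, keeping it dense, so that the sets
\[I=\{i: a_i\in\CC\}\qquad\text{and}\qquad\{(i,k): a_i\sim a_k\}\]
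do not depend on $\ba\in\Sigma$. The Zariski closure of a subset of $\CC^n$ is defined over $\CC$, so the complement $J$ of $I$ is non-empty. Let $r$ be the number of isogeny classes among the $a_i$ with $i\in J$. These coordinates are neither special nor isogenous to elements of $\CC$. Hence
\begin{equation}
\label{eq:count}
|J|-r=c(\ba)-c(\ba_I)\geq\dim V+1-\dim V_I.
\end{equation}

The sets $\Sigma\cap U$, with $U\subseteq V$ open and non-empty, have the finite intersection property. Choose an ultrafilter on $\Sigma$ containing them; every set in it is then dense in $V$. Form $K$ and $C$ as in \S\ref{subsec:ultrapowers}, and let $x_i\in K$ be the class of the function $\ba\mapsto a_i$. A polynomial over $F$ vanishes at $\bx$ exactly when it vanishes on $V$, so $\bx$ is a generic point of $V$ over $F$. Also $x_i\in C$ exactly when $i\in I$. Since $\CC(\bx_I)\subseteq C$ and $\trdeg_{\CC}F=1$, inequality \eqref{eq:count} gives
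\begin{equation}
\label{eq:upper}
\trdeg_CC(\bx_J)\leq\trdeg_{\CC(\bx_I)}F(\bx)\leq1+\dim V-\dim V_I\leq|J|-r.
\end{equation}

For $i,k\in J$, Lemma~\ref{lem:monodromy}(c) shows that $\chi(x_i)=\chi(x_k)$ if and only if $a_i\sim a_k$ on $\Sigma$. So by \eqref{eq:upper} and Proposition~\ref{prop:inequality}, there are distinct $i,k\in J$ such that $a_i\sim a_k$ on $\Sigma$ and $(x_i,x_k)$ is a zero of a non-zero polynomial over $C$, say of degree $D$.

For almost all $\ba$, the pair $(a_i,a_k)$ is then a zero of a non-zero polynomial $P_{\ba}$ over $\CC$ of degree at most $D$. It is also a zero of some $\Phi_N$. As $\Phi_N$ is irreducible and $a_i\notin\CC$, it divides $P_{\ba}$, and so $N\leq D$. Thus $\prod_{N\leq D}\Phi_N(X_i,X_k)$ vanishes on a dense subset of $V$. This contradicts the assumption that $V$ is Hodge-generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Upsilon(V)$ is dense in $V$, and choose $I$ minimal such that $\Upsilon(V_I)$ is dense in $V_I$. By Theorem~\ref{thm:descent}, the Hodge-generic variety $V_I$ is defined over $\Qbar$. Put $e=\dim V_I$. If $|I|=e$, then $\Upsilon(V_I)$ is empty. If $|I|=e+1$, then the points of $\Upsilon(V_I)$ have all coordinates special, so $V_I$ is a proper special subvariety by Theorem~\ref{thm:ao}. Neither is possible, so $|I|\geq e+2$.

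Choose $e$ coordinates in $I$ that are algebraically independent on $V$, and extend them by $d-e$ coordinates outside $I$ to a transcendence basis of $\CC(V)$. Add two more coordinates from $I$ to obtain a set $J$ of size $d+2$. Then
\[V_J\subseteq V_{J\cap I}\times\mathbb{A}^{d-e}.\]
Both sides are irreducible of dimension $d$, so they are equal. The right-hand side is defined over $\Qbar$ because $V_I$ is. This contradicts the hypothesis on $V_J$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:inequality} is the small part of Ax--Schanuel that the problem needs. To recover it from \cite[Theorem 1.3]{PT}, adjoin solutions $z_1,\ldots,z_r$ of $\Sch(z_b)=\chi(x_b)$. That theorem gives transcendence degree at least $m+1$ for the $x_i$ and $z_b$ together, unless some $\Phi_N(x_i,x_k)$ with $i\neq k$ vanishes. A reader who grants Ax--Schanuel can therefore end the proof of Theorem~\ref{thm:descent} at \eqref{eq:upper}, using from Lemma~\ref{lem:monodromy} only that $x\sim y$ implies $\chi(x)=\chi(y)$. With either route, the argument gives no explicit bound for the degree of the Zariski closure of $\Upsilon(V)$.
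\end{remark}

\end{document}
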